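\documentclass[12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\e}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\G}{\Gamma}
\newcommand{\p}{\partial}

\begin{document}
\title[Singularities in the indefinite mean curvature problem]{Formation of Singularities in the Indefinite Mean Curvature Problem in Higher Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
L\'opez-G\'omez and Sampedro asked when the positive solutions of
$-\dv(\nabla u/\sqrt{1+|\nabla u|^2})=\la a(x)u+g(x,u)u$, with $a$ changing sign, develop singularities in dimension $N\ge2$. In the one-dimensional Neumann problem, a Lipschitz weight with one node never produces them. We show that in higher dimensions they are unavoidable. First, for arbitrary $g$, we characterize the interior regularity of the solutions of bounded variation, under an optimal condition on the modulus of continuity. Then, for $g=0$, every continuous weight and Dirichlet, Neumann or mixed conditions, we find the exact range of $\la\ne0$ for which a positive solution exists, and prove that each such $\la$ carries uncountably many discontinuous ones. Next, we prove that under Dirichlet conditions the gradient blows up along the global component of regular positive solutions, at a finite positive $\la$, for every domain and every weight. If the weight vanishes transversally, the component is uniformly bounded and accumulates at a singular solution. Finally, under Neumann conditions the radial component may or may not blow up, according to the side of the nodal sphere on which $a$ is positive.
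\end{abstract}

\maketitle

\section{Introduction}

\noindent In Section 11 of \cite{LGS}, L\'opez-G\'omez and Sampedro applied their bifurcation theory for Fredholm operators to the problem
\begin{equation}\label{1.1}
\left\{\begin{array}{l}
-\dv\left(\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}\right)=\la a(x)u+g(x,u)u\quad\text{in }\Om,\\[1ex]
u=0\ \text{ on }\G_0,\qquad \p_{\mathbf n}u=0\ \text{ on }\G_1.
\end{array}\right.
\end{equation}
Here $\Om\subset\R^N$ is a bounded $C^2$ domain, $\G_0$ and $\G_1$ are complementary unions of components of $\p\Om$, $a\in C(\bar\Om)$ changes sign, and $g\in C^1(\bar\Om\times\R)$ vanishes at $u=0$. They also allow a Robin term on $\G_1$, which is not considered here. They found components of positive solutions that either join the two principal eigenvalues $\la_-<\la_+$ of the linearization or fail to be compact. Degree theory does not tell how compactness is lost: $\la$ might diverge, $u$ might become unbounded, or the graph of $u$ might turn vertical. Their paper ends with the open problem of characterizing the formation of singularities for $N\ge2$, which is our subject.

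For $N=1$ the Neumann problem has been studied in depth by L\'opez-G\'omez, Omari and Rivetti \cite{LOR} and by L\'opez-G\'omez and Omari \cite{LO1,LO2,LO3}. Suppose that $\int a<0$ and that $a$ has a single node $z$, to the left of which it is positive. If
\begin{equation}\label{1.2}
x\mapsto\Big(\int_x^z a\Big)^{-1/2}
\end{equation}
is not integrable on some side of $z$, as happens for Lipschitz weights, every positive solution of bounded variation is regular. Otherwise, they are singular for small $\la>0$. In higher dimensions, existence and multiplicity results for related problems were given by Obersnel and Omari \cite{OO} and Omari \cite{Om}. Vertical tangents are known to appear in some radial autonomous equations, such as the pendent drop of Concus and Finn \cite{CF} and the model of Brubaker and Lindsay \cite{BL}, and Mellet and Vovelle \cite{MV} proved the regularity of minimal solutions of a radial problem. We know of no earlier answer to the question of \cite{LGS} for $N\ge2$. The new feature is that a vertical piece of the graph can have non-zero mean curvature, so that singularities are no longer tied to the nodes of $a$.

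The first part of this paper is local, and covers every $g$. Let the right-hand side $f(x,u)$ have a modulus of continuity $\omega$ in $x$ such that
\begin{equation}\label{1.3}
\int_0^1\Big(\int_0^r\omega\Big)^{-1/2}dr=\infty .
\end{equation}
Theorem \ref{T3.2} shows that \emph{all local solutions of bounded variation are regular if, and only if, $f$ is non-increasing in $u$}. Condition \eqref{1.3}, the counterpart of the non-integrability of \eqref{1.2}, is optimal in every dimension. The underlying gradient estimate is due to Bombieri, De Giorgi and Miranda \cite{BDM} for $f=0$, and to Ladyzhenskaya and Ural'tseva \cite{LU} for Lipschitz data. We extend it to \eqref{1.3} by the method of Ishii and Lions \cite{IL}.

The second part gives a complete answer for the model case $g=0$ in the class of solutions used in \cite{LO2}. By Theorem \ref{T4.1}, for every continuous weight and every $\la\ne0$, \emph{a positive solution exists if, and only if, $\la_-<\la<\la_+$, and then there are uncountably many discontinuous ones}. Thus the regular side of the one-dimensional dichotomy never occurs. These solutions are thin columns capped by approximate hemispheres. They are modelled on the extremal domains of Giusti \cite{Gi78} and recall the abundance of weak eigenfunctions of the $1$-Laplacian \cite{MS}. We do not claim that they are limits of regular solutions.

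The third part concerns the regular solutions themselves, again for $g=0$. By Theorem \ref{T5.4}, \emph{under Dirichlet conditions the gradient blows up along the component bifurcating from $\la_+$, while $\la$ stays in a compact subinterval of $(0,\infty)$, whatever the domain and the weight}. The same holds under mixed or Neumann conditions if $a$ is sufficiently negative near $\G_1$. When $a\in C^1$ vanishes transversally, we also obtain uniform a priori bounds in every dimension, and the component accumulates at a singular solution. If $\Om$ is mean convex and $a<0$ on $\p\Om=\G_0$, the singularity is interior.

Some restriction is needed in the Neumann case. Theorem \ref{T6.1} shows that in a ball the radial component blows up for a wide class of weights that are positive inside the nodal sphere, however smooth they are. In contrast, it is regular over the whole of $(0,\la_+)$ for every Lipschitz weight that is positive outside that sphere.

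The paper is arranged as follows. Section \ref{S2} fixes the notions of solution. Sections \ref{S3}, \ref{S4} and \ref{S5} contain the three parts just described, and Section \ref{S6} treats the radial Neumann problem.

Throughout, $N\ge2$, $p>N$ is fixed, $B_r(x)$ is an open ball, $B_r=B_r(0)$, and
\[
W=\sqrt{1+|\nabla u|^2},\qquad Tu=\nabla u/W,\qquad \M u=-\dv Tu .
\]
A positive solution is a non-negative solution that is not identically zero.

\section{Regular solutions and solutions of bounded variation}\label{S2}

\noindent A solution of \eqref{1.1} is \emph{regular} if it belongs to $W^{2,p}(\Om)$ and satisfies the boundary conditions pointwise. We use the following standard facts.
\begin{enumerate}
\item[(R1)] Locally Lipschitz weak solutions of $\M u=h\in L^\infty$ lie in $W^{2,q}_{\rm loc}$ for all $q<\infty$, with estimates. Lipschitz weak solutions of \eqref{1.1} are regular, and any set of regular solutions $(\la,u)$ bounded in $\R\times C^1(\bar\Om)$ is relatively compact in $\R\times W^{2,p}(\Om)$ \cite{GT,Li}.
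\item[(R2)] If $h$ is continuous, such a $u$ is a viscosity solution \cite{Lions}. In particular, $\M b(x)\le h(x)$ if $b\in C^2$ and $u-b$ has a local maximum at $x$.
\item[(R3)] If $v$ depends only on the distance $s$ to a point, its \emph{flux} $z=-v'/\sqrt{1+v'^2}$ satisfies $\M v=s^{1-N}(s^{N-1}z)'$ and $v'=-z/\sqrt{1-z^2}$.
\end{enumerate}

Let $D$ be a bounded $C^2$ domain. On $X(D)=BV(D)\cap L^\infty(D)$ we consider
\[
\E(v)=\int_D\sqrt{1+|Dv|^2}+\int_{\p D}j(x,v),
\]
where, on each component of $\p D$, $j(x,t)$ is one of $0$, $t$, $-t$ and $|t-\varphi(x)|$, with $\varphi$ bounded. The functional $\E$ is convex and satisfies $\E(v\wedge w)+\E(v\vee w)\le\E(v)+\E(w)$. It is $L^1$-lower semicontinuous along uniformly bounded sequences, because $\pm t=|t\pm L|-L$ for $|t|\le L$ (see \cite[Ch. 14]{Gi84}). We call $v\in X(D)$ a \emph{solution} of $\M v=h$, relative to $j$, if
\begin{equation}\label{2.1}
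\E(v+\phi)\ge\E(v)+\int_Dh\phi\qquad\text{for all }\phi\in X(D).
\end{equation}
It is a \emph{supersolution} if \eqref{2.1} holds for $\phi\ge0$, a \emph{subsolution} if it holds for $\phi\le0$, and a \emph{local solution} if it holds for compactly supported $\phi$. For \eqref{1.1} we take $j=|t|$ on $\G_0$, $j=0$ on $\G_1$ and $h=\la au+g(\cdot,u)u$. This is the notion of \cite{LO2,OO}, restricted to bounded functions. A solution that is not regular is called \emph{singular}.

By convexity and the Gauss--Green formula, a piecewise $C^1$ function $v\in X(D)$, with $Tv$ continuous up to the boundary of each piece, is a supersolution provided that:
\begin{itemize}
\item $\M v\ge h$ in the sense of distributions;
\item on the jump set, $Tv$ is the unit normal pointing to the higher side;
\item $j(x,v+t)-j(x,v)\ge-(Tv\cdot\mathbf n)t$ on $\p D$ for all $t\ge0$.
\end{itemize}
For subsolutions, one requires $\M v\le h$ and takes $t\le0$. All our barriers are checked in this way.

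\begin{lemma}\label{L2.1}
{\rm (a)} If $v$ is a subsolution for $h$ and $\bar v$ is a supersolution for $\bar h$, then $\int_D(h-\bar h)(v-\bar v)^+\ge0$.

{\rm (b)} Let $K>0$ and $h\in L^\infty(D)$. If $\M v+Kv=h$ has a subsolution $\underline v$ and a supersolution $\bar v$, then it has a unique solution $\mathcal R(h)$, and $\underline v\le\mathcal R(h)\le\bar v$. The map $\mathcal R$ is Lipschitz in $L^2$, and $\mathcal R(h)$ is bounded in $BV$ as long as $h$ and $\mathcal R(h)$ are uniformly bounded.
\end{lemma}

\begin{proof}
For (a), test \eqref{2.1} with $\mp(v-\bar v)^+$ and add the two inequalities. For (b), take $L>\|\underline v\|_\infty+\|\bar v\|_\infty$ and minimize $\E(v)+\int(\frac K2v^2-hv)$ over $|v|\le L$. The minimizer satisfies \eqref{2.1}, with $h-Kv$ in place of $h$, whenever $|v+\phi|\le L$. The argument for (a) then gives $\underline v\le v\le\bar v$. So the constraint is inactive and, by convexity, \eqref{2.1} holds for all $\phi$. Part (a) yields $K\|\mathcal R(h_1)-\mathcal R(h_2)\|_2\le\|h_1-h_2\|_2$, and $\phi=-v$ yields the $BV$ bound.
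\end{proof}

Let $\sigma(\la)$ be the principal eigenvalue of $-\Delta-\la a$ under the boundary conditions of \eqref{1.1}. The set $\{\sigma>0\}$ is a bounded interval $(\la_-,\la_+)$, which contains $0$ if $\G_0\ne\emptyset$. If $\G_0=\emptyset$, it is $(0,\la_+)$, empty or $(\la_-,0)$, according as $\int_\Om a$ is negative, zero or positive \cite[Ch. 9]{LG13}. We need the following global alternative, from \cite[Sec. 11]{LGS}. It also follows from the unilateral theorem of Shi and Wang \cite[Th. 4.4]{SW}, which applies equally in the space of radial functions.

\begin{theorem}\label{T2.2}
Suppose $\G_0\ne\emptyset$ or $\int_\Om a<0$. The set of regular positive solutions of \eqref{1.1} has a component $\fC$ with $(\la_+,0)\in\bar\fC$. Either $\bar\fC$ is not compact in $\R\times W^{2,p}(\Om)$, or $(\la_-,0)\in\bar\fC$.
\end{theorem}

\section{Local theory}\label{S3}

\noindent A continuous non-decreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$ is called \emph{admissible} if it satisfies \eqref{1.3}. For instance, $r\log^2(1/r)$ is admissible near $0$, while $r\log^{2+\e}(1/r)$ is not. We set $\Theta(r)=\int_0^r\omega$.

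\begin{theorem}[\textbf{Gradient estimate}]\label{T3.1}
Let $\omega$ be admissible, and let $u\in W^{2,p}_{\rm loc}(B_4)$ solve $\M u=h\in C(B_4)$, with $|u|\le M$, $|h|\le M$ and
\begin{equation}\label{3.1}
h(x)-h(y)\le\omega(|x-y|)\quad\text{whenever }u(x)\ge u(y).
\end{equation}
Then $|\nabla u(0)|\le C(N,M,\omega)$.
\end{theorem}

\begin{proof}
We may assume $M\ge1$ and $\omega(r)\ge r$, since $\omega(r)+r$ is admissible. Indeed, \eqref{1.3} implies that $b_k=2^{-k}\Theta(2^{-k})^{-1/2}$ is not summable, and the integral of $(\Theta+r^2/2)^{-1/2}$ over $(2^{-k-1},2^{-k})$ is at least $\frac14\min\{b_k,1\}$.

\emph{Step 1: The basic inequality.} Let $x_0\in B_2$, $0<r_0<1$ and $\zeta(x)=2M|x-x_0|^2$. Let $\varphi\in C[0,r_0]\cap C^2(0,r_0]$ be concave, with $\varphi(0)=0$ and $\varphi'\ge8M$. Consider
\[
\Phi(x,y)=u(x)-u(y)-\varphi(|x-y|)-\zeta(x),\qquad |x-x_0|\le1,\quad|x-y|\le r_0 .
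\]
Suppose that $\Phi$ has a positive maximum at $(x,y)$, with $r=|x-y|<r_0$. Then $r>0$, $|x-x_0|<1$ and $u(x)>u(y)$. Setting $q=\varphi'(r)$ and $Z=|\nabla\zeta(x)|\le4M$, we claim that
\begin{equation}\label{3.2}
-\varphi''(r)\le C_0\Big(q^3\omega(r)+q^2+\frac{Z^4}{rq}\Big),\qquad C_0=C_0(N,M).
\end{equation}
Choose an orthonormal basis with $e_1=(x-y)/r$ and $\nabla\zeta(x)\in{\rm span}[e_1,e_2]$. Then $\nabla u(x)=qe_1+\nabla\zeta(x)$ and $\nabla u(y)=qe_1$. Let $W_1,W_2$ and $A_1,A_2$ be the values of $W$ and of $I-Tu\otimes Tu$ at $x$ and $y$. We have $W_1\ge q/2$, $W_2\le2q$ and $|W_1-W_2|\le4M$.

By (R2) and the theorem on sums \cite[Th. 3.2]{CIL}, for every $\e>0$ there are symmetric matrices $P,Q$ such that $\tr A_1P\ge-W_1h(x)$, $\tr A_2Q\le-W_2h(y)$ and
\[
P\xi\cdot\xi-Q\eta\cdot\eta\le\varphi''(r)\big((\xi-\eta)\cdot e_1\big)^2+\frac qr|(\xi-\eta)^\perp|^2+4M|\xi|^2+\e(|\xi|^2+|\eta|^2),
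\]
where $\perp$ denotes the component orthogonal to $e_1$. We can write $A_1=\sum\xi_i\otimes\xi_i$ and $A_2=\sum\eta_i\otimes\eta_i$, with $\xi_i=\eta_i=e_i$ for $i\ge3$ and
\[
\xi_1=\alpha e_1,\quad\xi_2=\beta e_1+\gamma e_2,\quad\eta_1=-e_1/W_2,\quad\eta_2=e_2,
\]
where $\alpha,\gamma>0$. Here $0\le1-\gamma\le1-\gamma^2=(Tu(x)\cdot e_2)^2\le Z^2/W_1^2$. Summing over the pairs $(\xi_i,\eta_i)$ and letting $\e\to0$, we get
\[
W_2h(y)-W_1h(x)\le\frac{\varphi''(r)}{W_2^2}+\frac{qZ^4}{rW_1^4}+4NM .
\]
By \eqref{3.1}, the left-hand side is at least $-W_2\omega(r)-4M^2$. This proves \eqref{3.2}.

\emph{Step 2: H\"older continuity.} For $0<\e\le1$, let $\varphi'(r)=[K(\Theta(r)+\e r)]^{-1/2}$. Since $\Theta(r)\le r\omega(r)$ and $\omega(r)\ge r$,
\[
-\varphi''=\tfrac K2q^3(\omega+\e)\ge\max\Big\{\tfrac K2q^3\omega,\ \tfrac{\sqrt K}2q^2,\ \tfrac q{2r}\Big\}.
\]
Fix $K$ large, and then $r_0$ so small that $q$ is large on $(0,r_0]$, uniformly in $\e$. Then \eqref{3.2} fails at every $r\le r_0$. By \eqref{1.3}, we can now fix $\e$ so that $\varphi(r_0)\ge2M$. Hence $\Phi\le0$. Taking $x=x_0$, and noting that $\varphi(r)\le2\sqrt{r/(K\e)}$, we obtain
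\[
|u(x)-u(y)|\le C_1|x-y|^{1/2}\quad\text{in }B_2,\qquad C_1=C_1(N,M,\omega).
\]

\emph{Step 3: Lipschitz continuity.} For large $L$, take $x_0=0$, $r_0=(2C_1/L)^2$ and $\varphi(r)=L(r-r^2/(4r_0))$. As $\varphi(r_0)\ge C_1\sqrt{r_0}$, a positive maximum of $\Phi$ must have $r<r_0$. There, $Z^2=8M\zeta(x)\le8MC_1\sqrt r$ and $L/2\le q\le L$. So \eqref{3.2} gives
\[
L^3/(8C_1^2)\le C\big(L^3\omega(r_0)+L^2+1\big),
\]
which is false for large $L$. Therefore $u(0)-u(y)\le L|y|$ for small $|y|$.
\end{proof}

The estimate transfers to any ball through the dilation $u(x_0+dy)/d$. Condition \eqref{3.1} holds if $h=f(x,u)$, where $f$ is non-increasing in $u$ and has modulus $\omega$ in $x$.

\begin{theorem}[\textbf{Local characterization}]\label{T3.2}
Let $G\subset\R^N$ be open and $J$ a non-degenerate interval. Suppose that $f\in C(G\times J)$ has an admissible modulus of continuity in $x$ on each compact set. Then the following assertions are equivalent:
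\begin{enumerate}
\item[{\rm (a)}] Every local solution of $\M u=f(x,u)$ in a ball of $G$, with values in a compact subset of $J$, is locally Lipschitz.
\item[{\rm (b)}] $f(x,\cdot)$ is non-increasing for every $x\in G$.
\end{enumerate}
If $f(x_0,\cdot)$ is not non-increasing, some local solution jumps across a sphere through $x_0$.
\end{theorem}

\begin{proof}
Assume (b), and let $u$ be a local solution. Extend $f$ as a constant in $t$ beyond the range of $u$, and take a ball $B$, compactly contained in the domain of $u$, whose radius $\rho$ satisfies $\rho|f|<N-1$ near $\bar B$. Mollify $f$ into functions $f_k$, which keep the bound, the monotonicity and the modulus. Choose smooth, uniformly bounded $\varphi_k$ converging in $L^1(\p B)$ to the inner trace of $u$. By Serrin's existence theorem \cite{Se}, there are $v_k\in C^2(\bar B)$ with $\M v_k=f_k(x,v_k)$ and $v_k=\varphi_k$ on $\p B$. They are uniformly bounded, by comparison with hemispheres. By Theorem \ref{T3.1}, their gradients are locally uniformly bounded. Set
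\[
\mathcal D_k=\int_B\sqrt{1+|Du|^2}-\int_B\sqrt{1+|\nabla v_k|^2}-\int_BTv_k\cdot D(u-v_k).
\]
Testing \eqref{2.1} with $(v_k-u)1_B$ and integrating by parts, we find from (b) that
\[
\mathcal D_k\le2\|\varphi_k-u\|_{L^1(\p B)}+\int_B\big(f(x,u)-f_k(x,v_k)\big)(u-v_k)\le o(1).
\]
The integrand of $\mathcal D_k$ is a non-negative measure. On compact subsets of $B$ it dominates a fixed multiple of $|D^su|+\min\{|\nabla u-\nabla v_k|,|\nabla u-\nabla v_k|^2\}\,dx$. Hence $D^su=0$ and $\nabla u$ is locally bounded, which proves (a).

Now suppose that $f(x_0,t_1)<H<f(x_0,t_2)$ for some $t_1<t_2$. We may assume that $t_1,t_2$ are interior to $J$ and that $H\ne0$. Changing $u$ into $-u$ if necessary, we may assume $H>0$. Take a sphere $S$ of radius $\rho=(N-1)/H$ through $x_0$, and call its inside side $2$ and its outside side $1$. Fix $\delta>0$ with $f(x_0,t_1)+\delta<H<f(x_0,t_2)-\delta$.

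Define radial functions $U_\pm$ near $S$ by requiring that, on side $i$, $\M U_\pm=f(x_0,t_i)\pm\delta$, with flux $1$ and limit $t_i\pm\gamma$ on $S$. By (R3), the derivative of the flux at $s=\rho$ from side $i$ is $f(x_0,t_i)\pm\delta-H$. Thus $1-z$ is comparable to $|s-\rho|$, and $U_\pm$ are well defined and bounded. Choose first $\gamma<(t_2-t_1)/4$ small, and then a small ball $B$ about $x_0$, so that on side $i$
\[
t_i-2\gamma\le U_-\le U_+\le t_i+2\gamma,\qquad|f(x,t)-f(x_0,t_i)|\le\delta\ \text{ if }|t-t_i|\le2\gamma .
\]
Take $j=|t-U_-|$ on $\p B$. For every $w$ between $U_-$ and $U_+$, these two functions are a subsolution and a supersolution of $\M v+v=f(x,w)+w$. By Lemma \ref{L2.1} and Schauder's theorem in $L^2$, there is a solution of $\M u=f(x,u)$ between them. It jumps across $S$.
\end{proof}

Condition \eqref{1.3} cannot be relaxed. If a concave modulus $\omega$ violates it, set $z=1-\frac12\Theta(|x_1|)$ and $u'(x_1)=z/\sqrt{1-z^2}$. Then $u'$ is integrable near $0$, and $\M u=\frac12{\rm sign}(x_1)\,\omega(|x_1|)$ has modulus $\omega$. Inserting any upward jump at $x_1=0$ gives a discontinuous local solution. This is the one-dimensional mechanism of \cite{LO2}.

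Consequently, if $a$ has an admissible modulus, the non-negative local solutions of the equation in \eqref{1.1} are all regular in an open set $G$ exactly when $t\mapsto(\la a(x)+g(x,t))t$ is non-increasing on $[0,\infty)$ for all $x\in G$. For $g=0$, this means $\la a\le0$ in $G$.

\section{Existence of singular positive solutions}\label{S4}

\noindent From now on $g=0$, unless otherwise stated. In this section $a$ is merely continuous, and $\G_0$, $\G_1$ are arbitrary.

\begin{theorem}\label{T4.1}
For $\la\ne0$, the following assertions are equivalent:
\begin{enumerate}
\item[{\rm (a)}] \eqref{1.1} has a positive solution.
\item[{\rm (b)}] \eqref{1.1} has uncountably many singular positive solutions.
\item[{\rm (c)}] $\sigma(\la)>0$.
\end{enumerate}
More precisely, suppose {\rm (c)}, and let $x_0\in\Om$ satisfy $\la a(x_0)>0$. Then, for every sufficiently small $r>0$, there is a positive solution $u_r$ such that, uniformly as $r\to0$,
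\begin{equation}\label{4.1}
u_r=\frac{N+o(1)}{\la a(x_0)r}\ \text{ in }B_r(x_0),\qquad u_r=o(1)\ \text{ in }\Om\setminus\bar B_r(x_0).
\end{equation}
\end{theorem}

In particular, every non-zero $\la\in(\la_-,\la_+)$ is a bifurcation point from $u=0$ in $L^q(\Om)$, $1\le q<N$. Replacing $(\la,a)$ by $(-\la,-a)$ if necessary, we assume $\la>0$. The proof needs four lemmas. The first is a Picone inequality in $BV$.

\begin{lemma}\label{L4.2}
If \eqref{1.1} has a positive solution $u$, then $\sigma(\la)>0$.
\end{lemma}

\begin{proof}
Let $\zeta>0$ be the principal eigenfunction for $\sigma(\la)$, and set $M=\|u\|_\infty$ and $\ell=\log(u+\e)$, with $0<\e\le1$. The function $\phi=\zeta^2/(u+\e)$ vanishes on $\G_0$, and $D^s\phi=-\zeta^2\vartheta D^su$, where $\vartheta=[(u^++\e)(u^-+\e)]^{-1}$ and $u^\pm$ are the approximate limits of $u$. Testing \eqref{2.1} with $t\phi$ and letting $t\downarrow0$ yields
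\begin{equation}\label{4.2}
\la\int_\Om\frac{a\zeta^2u}{u+\e}+\int_\Om\frac{|\zeta\nabla\ell-\nabla\zeta|^2}W+\int_\Om\zeta^2\vartheta|D^su|\le\int_\Om\frac{|\nabla\zeta|^2}W .
\end{equation}
We have $|D^s\ell|\le(M+1)\vartheta|D^su|$. Also, $W\le1+(M+1)|\nabla\ell|$, whence $|\nabla\ell|\le1+(M+2)|\nabla\ell|^2/W$. So the variation of $\ell$ is locally bounded, uniformly in $\e$. Since $u\not\equiv0$, Poincar\'e's inequality shows that $u>0$ almost everywhere. Letting $\e\to0$ in \eqref{4.2}, we obtain
\[
\int_\Om\frac{|\zeta\nabla u/u-\nabla\zeta|^2}W+\int_\Om\Big(1-\frac1W\Big)|\nabla\zeta|^2\le\int_\Om\big(|\nabla\zeta|^2-\la a\zeta^2\big)=\sigma(\la)\int_\Om\zeta^2 .
\]
If $\sigma(\la)\le0$, both integrals on the left vanish, which forces $\nabla\zeta=0$. But then $\la a$ is constant, a contradiction.
\end{proof}

In the next lemma $B=B_1$ and $j=t$ on $\p B$, which expresses the boundary condition $Tv\cdot\mathbf n=-1$. The hemisphere $v_0=\sqrt{1-|y|^2}$ solves $\M v_0=N$. Testing \eqref{2.1} with constants shows that $\M v=F$ can be solved only if $\int_BF=N|B|$.

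\begin{lemma}\label{L4.3}
Let $\e_0=2^{-N-1}$. There is $C_0=C_0(N)$ such that every solution of $\M v=F$ with $\|F-N\|_\infty\le\e_0$ has oscillation at most $C_0$.
\end{lemma}

\begin{proof}
We may assume that $0$ is a median of $v$. Let $E_t=\{v>t\}$ and $\theta=|E_t|/|B|$, and let $P$ denote the perimeter in $\R^N$. By the isoperimetric inequality and $\int_B(F-N)=0$,
\[
P(E_t)-\int_{E_t}F\ge|B|\Big(N(\theta^{1-1/N}-\theta)-\e_0\min\{\theta,1-\theta\}\Big)\ge\frac{|B|}4\min\{\theta,1-\theta\}.
\]
Integrating in $t$, and using the coarea formula and \eqref{2.1} with $\phi=-v$, we get
\[
\frac14\int_B|v|\le\int_B|Dv|+\int_{\p B}v-\int_BFv\le|B| .
\]
For $\xi\in C^1_c(B)$ with $0\le\xi\le1$, the choice $\phi=-\xi(v-k)^+$ gives
\[
\int_B\xi|D(v-k)^+|\le\int_{\{v>k\}}\xi+\int_B\big(|\nabla\xi|+(N+1)\xi\big)(v-k)^+,
\]
and the same holds for $-v$. De Giorgi's iteration therefore yields $|v|\le C(N)$ in $B_{3/4}$.

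In the annulus $\frac12<s<1$, let $b_\pm$ be radial functions with fluxes
\[
z_\pm=s\mp\tfrac{2\e_0}Ns^{1-N}(1-s^N).
\]
Then $\M b_\pm=N\pm2\e_0$, $z_\pm(1)=1$ and $0<z_\pm\le1-\frac12(1-s)$. So $b_\pm$ are bounded and satisfy the boundary condition on $\p B$. After adding constants depending only on $N$, we have $b_-\le v\le b_+$ for $\frac12<s<\frac34$. Since $\M b_-<F<\M b_+$, the argument of Lemma \ref{L2.1}(a) extends these inequalities to the whole annulus.
\end{proof}

\begin{lemma}\label{L4.4}
Let $a(x_0)>0$. For small $r$, the equation $\M u=\la au$ has a solution in $B_r(x_0)$, relative to $j=t$, which satisfies the first estimate of \eqref{4.1}.
\end{lemma}

\begin{proof}
Set $u(x_0+ry)=c/(\la a(x_0)r)+rv(y)$. The equation becomes
\[
\M v=\alpha(y)(c+\e v)\ \text{ in }B,\qquad\alpha(y)=a(x_0+ry)/a(x_0),\quad\e=\la a(x_0)r^2 .
\]
Let $\mathcal K=\{w\in L^2(B):|w|\le C_0,\ \int_Bw=0\}$. For $w\in\mathcal K$, define $c(w)$ by requiring that $F(w)=\alpha(c(w)+\e w)$ have integral $N|B|$. As $r\to0$, $c(w)$ and $F(w)$ tend to $N$, uniformly in $w$ and $y$. So we may assume $\|F(w)-N\|_\infty\le\e_0/4$. Take $K=\e_0/(4C_0+4)$ and $KL=\e_0/4+K(C_0+1)$. Then $v_0\mp L$ are a subsolution and a supersolution of
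\[
\M v+Kv=F(w)+Kw .
\]
The solution $v$ satisfies $|v|\le L+1$, and hence $\|F(w)+Kw-Kv-N\|_\infty\le\e_0$. By Lemma \ref{L4.3}, its oscillation is at most $C_0$. Testing with constants gives $\int_Bv=0$. Thus $v\in\mathcal K$, and Schauder's theorem provides a fixed point of $w\mapsto v$.
\end{proof}

\begin{lemma}\label{L4.5}
Suppose $\sigma(\la)>0$, and let $x_0\in\Om$. For small $r$, the equation $\M u=\la au$ has a solution $u\ge0$ in $\Om\setminus\bar B_r(x_0)$, relative to $j=-t$ on $\p B_r(x_0)$ and the usual $j$ on $\p\Om$, such that $\|u\|_\infty\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Translate so that $x_0=0$, and let $K=\la\|a\|_\infty$. It suffices to find a non-negative supersolution $\bar u$ that is uniformly small when $r$ is small. Indeed, the map sending $w$ to the solution of $\M v+Kv=(\la a+K)w$ then preserves $\{0\le w\le\bar u\}$, and Schauder's theorem applies.

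Fix $\rho$ with $\bar B_\rho\subset\Om$ and $K\rho^2\le1/8$. The form $\int_\Om(|\nabla v|^2-\la av^2)$ is coercive on the $H^1$ functions vanishing on $\G_0$. For $\delta<\rho$, let $\psi_\delta$ be its minimizer among those equal to $1$ on $B_\delta$. It is positive in $\Om\cup\G_1$, and $\p_{\mathbf n}\psi_\delta<0$ on $\G_0$. Points have zero capacity because $N\ge2$, so $\psi_\delta\to0$ in $H^1$ as $\delta\to0$. By interior estimates, we can fix $\delta$ so that $\psi_\delta\le1/2$ on $\p B_\rho$. The function $b=1-(s-\delta)/(2\rho)$, $s=|x|$, satisfies $-\Delta b\ge1/(2\rho^2)\ge\la ab$ for $\delta<s<\rho$. Hence $\psi_\delta\le b$ there, and $-\p_s\psi_\delta\ge1/(2\rho)$ on $\p B_\delta$.

By the implicit function theorem, for small $\e>0$ there is a regular solution $\psi=\e\psi_\delta+o(\e)$, in the $W^{2,p}$ sense, of $\M\psi=\la a\psi$ in $\Om\setminus\bar B_\delta$, with the boundary conditions of \eqref{1.1} and $\psi=\e$ on $\p B_\delta$. It satisfies $0\le\psi\le C\e$, and $-T\psi\cdot x/s\ge\e/(3\rho)$ on $\p B_\delta$.

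Let $\kappa=2K\e$, with $\e$ so small that $\kappa\delta\le1/2$. For $r<s<\delta$, let $q$ be the radial function with $q(\delta)=\e$ and flux
\[
z=s^{1-N}\Big(r^{N-1}+\frac\kappa N(s^N-r^N)\Big)\le\frac rs+\kappa(s-r).
\]
Then $\M q=\kappa$, $z(r)=1$ and $1-z\ge(s-r)/(2s)$. Consequently,
\[
q(r)-\e\le\int_r^\delta\Big(\frac rs+\kappa(s-r)\Big)\sqrt{\frac{2s}{s-r}}\,ds\le Cr\Big(1+\log\frac\delta r\Big)+\kappa\delta^2 .
\]
As $\kappa\delta^2\le\e/4$, for small $r$ we have $q\le2\e$, and so $\M q\ge\la aq$. Moreover, $z(\delta)\le r/\delta+\e/(4\rho)\le\e/(3\rho)$ for small $r$. Thus the function $\bar u$ equal to $q$ in $B_\delta\setminus\bar B_r$ and to $\psi$ outside $B_\delta$ is a supersolution. It is bounded by $C\e$, and $\e$ is arbitrarily small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4.1}]
Clearly (b) implies (a), and (a) implies (c) by Lemma \ref{L4.2}. Assume (c), and let $u_r$ be given by Lemma \ref{L4.4} in $B_r(x_0)$ and by Lemma \ref{L4.5} outside. Denote by $\E_{\rm in}$ and $\E_{\rm out}$ the functionals of these lemmas, and by $[v]$ the inner minus the outer trace of $v$ on $\p B_r(x_0)$. The functional of \eqref{1.1} is
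\[
\E(v)=\E_{\rm in}(v)+\E_{\rm out}(v)+\int_{\p B_r(x_0)}\big(|[v]|-[v]\big).
\]
The last term is non-negative, and it vanishes at $u_r$ for small $r$. Adding the two inequalities \eqref{2.1}, we see that $u_r$ solves \eqref{1.1}. It jumps across $\p B_r(x_0)$, and $\{u_r>1\}=B_r(x_0)$, so these solutions are singular and distinct.
\end{proof}

\section{Blow-up along the global component}\label{S5}

\noindent Suppose that $\Om\subset B_R$, and set $a^*=\max a>0$. Throughout this section we assume:
\begin{enumerate}
\item[(S)] Either $\G_1=\emptyset$, or there is $0<\delta\le R$, with $2\delta<\dist(\G_0,\G_1)$, such that $a(x)\le-\mu:=-6Na^*R^2/\delta^2$ whenever $\dist(x,\G_1)<2\delta$.
\end{enumerate}
Thus nothing is required under Dirichlet conditions. If $a<0$ on $\G_1$, then $a^+-ka^-$ satisfies (S) for all large $k$.

\subsection{Non-existence for small $\la$}
The next lemma says that a regular graph cannot climb far through a range of heights where its mean curvature is small. The barriers in this subsection are in the tradition of Serrin \cite{Se} and of Concus and Finn (see \cite{Fi}).

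\begin{lemma}\label{L5.1}
Let $D\subset B_R$ be open, and let $u\in C(\bar D)\cap W^{2,p}_{\rm loc}(D)$ have continuous $\M u$. If $u\le m$ on $\p D$, and $\M u\le1/(3R)$ wherever $m<u<m+2R$, then $u\le m+2R$.
\end{lemma}

\begin{proof}
Suppose not. Let $\phi(t)=(m+2R-t)^2/(4R)$, and let $\rho$ be the maximum of $|x|-\phi(u(x))$ over $\{m\le u\le m+2R\}$, attained at $\bar x$. At a point of $\{u\ge m+2R\}$ farthest from the origin we have $u=m+2R$. So this set, which has interior points, lies in $\bar B_\rho$, and $\rho>0$. Since $\phi(m)=R$, it follows that $u(\bar x)>m$ and $\bar x\in D$.

If $u(\bar x)=m+2R$, then $|\bar x|=\rho$, and the points $x=(1+t)\bar x$ with small $t>0$ give $t\rho\le\phi(u(x))=O(t^2)$. This is impossible. Hence $m<u(\bar x)<m+2R$, and the radial function $b$ defined near $\bar x$ by $|x|=\rho+\phi(b)$, $b<m+2R$, touches $u$ from above at $\bar x$. As $|\phi'|\le1$ and $\phi''=1/(2R)$,
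\[
\M b(\bar x)=\frac{N-1}{|\bar x|\sqrt{1+\phi'^2}}-\frac{\phi''}{(1+\phi'^2)^{3/2}}\ge\frac1{2\sqrt2R}>\frac1{3R},
\]
contradicting (R2).
\end{proof}

\begin{theorem}\label{T5.2}
Under {\rm (S)}, problem \eqref{1.1} has no regular positive solution for
\[
0<\la\le\la_*:=\frac1{12a^*R^2}.
\]
\end{theorem}

\begin{proof}
Let $u$ be a regular positive solution with $\la>0$. Let $D=\{x\in\Om:\dist(x,\G_1)>\delta\}$, or $D=\Om$ if $\G_1=\emptyset$, and set $M=\max u$, $m=\max_{\p D}u$ and $t=\la a^*R^2$. Testing the equation with $(u-m)^+1_{\Om\setminus D}$ shows that $u\le m$ outside $D$. We claim that
\begin{equation}\label{5.1}
\la a^*m\le1/(6R),\qquad M\ge(1+3t)m .
\end{equation}
We may assume that $m=u(y)>0$ with $y\in\p D\cap\Om$. Then $B_\delta(y)\subset\Om$, and $\M u\le-\la\mu u$ in this ball. For $0<c<m$, set
\[
\rho=N/(\la\mu c),\qquad b=c+\rho-\sqrt{\rho^2-|x-y|^2},
\]
so that $\M b=-\la\mu c$. The maximum of $u-b$ over $|x-y|\le\min\{\rho,\delta\}$ is positive. By (R2), it is not attained in the interior. Nor is it attained at $|x-y|=\rho$, where $b$ has infinite slope. Therefore $\rho>\delta$ and $M>c+\delta^2/(2\rho)$. Letting $c\uparrow m$ gives \eqref{5.1}.

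Now let $t\le1/12$. By \eqref{5.1}, $\la a^*(m+2R)\le1/(3R)$, so Lemma \ref{L5.1} gives $M\le m+2R$. Thus $\M u\le\kappa:=\la a^*M\le1/(3R)$ in $D$. Comparison with the spherical cap of radius $N/\kappa$ over $B_R$ yields
\[
M\le m+\kappa R^2/N\le m+tM/2 .
\]
Hence $M\ge(1+3t)(1-t/2)M>M$, which is absurd.
\end{proof}

\subsection{A priori bounds}
We use the rescaling method of Gidas and Spruck \cite{GS}, a variant of Korevaar's gradient estimate \cite{Ko}, and the fact that a positive Jacobi field implies stability \cite{FS}.

\begin{theorem}\label{T5.3}
Suppose {\rm (S)}, $a\in C^1(\bar\Om)$, and $\nabla a\ne0$ wherever $a=0$. Then the regular positive solutions of \eqref{1.1} with $\la>0$ are uniformly bounded.
\end{theorem}

\begin{proof}
Suppose that there are solutions $(\la_n,u_n)$ with $M_n=\max u_n=u_n(x_n)\to\infty$. By Theorem \ref{T5.2}, $\Lambda_n=\la_nM_n\to\infty$. By \eqref{5.1}, $x_n\in D$, and so $a(x_n)\ge0$ by (R2). Set
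\[
\rho_n^{-1}=\Lambda_na(x_n)+\Lambda_n^{1/2},\qquad v_n(y)=\big(u_n(x_n+\rho_ny)-M_n\big)/\rho_n\le0 .
\]
Extend $a$ to a $C^1$ function on $\R^N$. In the rescaled domain $\Om_n$ we have $\M v_n=F_n(y,v_n)$, where, along a subsequence,
\[
F_n(y,t)=\rho_n\Lambda_na(x_n+\rho_ny)\big(1+\rho_nt/M_n\big)\to c+b\cdot y\quad\text{in }C^1_{\rm loc}(\R^{N+1}),
\]
with $c=\lim\rho_n\Lambda_na(x_n)$ and $b=\lim\rho_n^2\Lambda_n\nabla a(x_n)$. If $c=0$, then $\rho_n^2\Lambda_n\to1$ and $a(x_n)\to0$, so that $b\ne0$.

On a graph $\Sigma$ with upward unit normal $\nu$, second fundamental form ${\rm II}$ and mean curvature $F$, one has
\begin{equation}\label{5.2}
\Delta_\Sigma\nu+|{\rm II}|^2\nu=\nabla_\Sigma F .
\end{equation}
We write $\tau=\nu_{N+1}=1/W>0$.

\emph{Step 1: Compactness.} Fix $k\ge1$, and let $\phi=t+k-|y|^2/k$. The Neumann boundary of $\Om_n$ recedes to infinity, and $v_n=-M_n/\rho_n$ on the Dirichlet boundary. So, for large $n$, the part of the graph of $v_n$ where $\phi\ge0$ is compact and does not meet its boundary. On this part, $|\Delta_\Sigma\phi|\le C_k$, and \eqref{5.2} gives
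\[
\Delta_\Sigma\tau\le L\tau+\e_n,\qquad\e_n\to0,
\]
where $L$ bounds $|\nabla_yF_n|$ and $\e_n$ bounds $|\p_tF_n|$. Where $\tau\le1/5$, we also have $|\nabla_\Sigma\phi|\ge\sqrt{1-\tau^2}-2\tau\ge1/2$.

Choose $K$ with $K^2/4-C_kK\ge L+1$, and set $\gamma=e^{-Kk}/5$ and $\eta=\gamma(e^{K\phi}-1)<1/5$. Near a positive maximum of $\eta-\tau$ we would have $\phi>0$ and $\tau<1/5$, and hence
\[
\Delta_\Sigma(\eta-\tau)\ge L(\eta-\tau)+\gamma-\e_n>0
\]
for large $n$. This is impossible, so $\tau\ge\eta$.

It follows that the functions $\max\{v_n,-k/2\}$, extended by $-k/2$ outside $\Om_n$, are uniformly Lipschitz in $B_{k/2}$. A diagonal argument produces a continuous limit $v:\R^N\to[-\infty,0]$ with $v(0)=0$. By (R1), it is a smooth solution of $\M v=c+b\cdot y$ in $\{v>-\infty\}$. Its graph $\Sigma$ is closed in $\R^{N+1}$. Testing the equation with $\xi(y)(v+2k)^+$, where $\xi$ is a cut-off function for $B_k$ in $B_{2k}$, shows that the area of $\Sigma$ in the ball of radius $k$ is $O(k^{N+2})$.

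\emph{Step 2: A Liouville theorem.} Set $\beta=(b,0)\cdot\nu$ and $J=\Delta_\Sigma+|{\rm II}|^2+\beta$. By \eqref{5.2}, $J\tau=0$ and $J\beta=|b|^2$. Since $\tau>0$,
\begin{equation}\label{5.3}
\int_\Sigma(|{\rm II}|^2+\beta)\xi^2\le\int_\Sigma|\nabla_\Sigma\xi|^2
\end{equation}
for every compactly supported Lipschitz function $\xi$. If $b=0$, then $c>0$ and $|{\rm II}|^2\ge c^2/N$. If $b\ne0$, take $\xi=\beta^+\zeta$ in \eqref{5.3} and integrate by parts. In the two cases we obtain, respectively,
\[
\frac{c^2}N\int_\Sigma\zeta^2\le\int_\Sigma|\nabla_\Sigma\zeta|^2,\qquad|b|^2\int_\Sigma\beta^+\zeta^2\le\int_\Sigma(\beta^+)^2|\nabla_\Sigma\zeta|^2\le|b|\int_\Sigma\beta^+|\nabla_\Sigma\zeta|^2 .
\]
By the polynomial area growth, these inequalities extend to $\zeta=e^{-\e|(y,t)|}$. For small $\e$, the first is impossible, and the second forces $\beta\le0$. But $\nabla v(0)=0$, so $\beta$ then attains its maximum $0$ at the origin, where $\Delta_\Sigma\beta=|b|^2>0$. This contradiction ends the proof.
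\end{proof}

\subsection{The global theorem}
We can now describe how the component of Theorem \ref{T2.2} loses compactness.

\begin{theorem}[\textbf{Formation of singularities}]\label{T5.4}
Suppose {\rm (S)}, and $\int_\Om a<0$ if $\G_0=\emptyset$.
\begin{enumerate}
\item[{\rm (i)}] On $\fC$ we have $\la_*<\la<\la_+$. There is a sequence $(\la_n,u_n)\in\fC$ such that $\la_n\to\la_\infty\in[\la_*,\la_+]$ and $\|\nabla u_n\|_\infty\to\infty$.
\item[{\rm (ii)}] Suppose also that $a\in C^1(\bar\Om)$ and $\nabla a\ne0$ wherever $a=0$. Then $\fC$ is bounded in $\R\times L^\infty(\Om)$. A subsequence of any sequence as in {\rm (i)} converges in $L^q(\Om)$, for all $q<\infty$, to a singular positive solution $u_\infty$ at $\la_\infty<\la_+$.
\item[{\rm (iii)}] Suppose, in addition, that $\G_1=\emptyset$, $\p\Om$ has non-negative mean curvature, and $a<0$ on $\p\Om$. Then $u_\infty$ fails to be Lipschitz near some point $x\in\Om$ with $a(x)\ge0$.
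\end{enumerate}
For $0<\la\le\la_*$, positive solutions exist and all of them are singular.
\end{theorem}

\begin{proof}
(i) As $\fC$ is connected, Theorem \ref{T5.2} and Lemma \ref{L4.2} give $\la_*<\la<\la_+$ on $\fC$. Since $\la_-\le0$, Theorem \ref{T2.2} shows that $\bar\fC$ is not compact. Integrating the equation over a ball $B\subset\{a>0\}$ gives $\la\int_Bau\le P(B)$. So a bound for $\nabla u$ on $\fC$ would be a bound in $C^1(\bar\Om)$, and (R1) would make $\bar\fC$ compact.

(ii) The $L^\infty$ bound is Theorem \ref{T5.3}, and \eqref{2.1} with $\phi=-u_n$ gives a bound in $BV$. So a subsequence converges in every $L^q$ to some $u_\infty\ge0$, which is a solution by lower semicontinuity.

Suppose that $u_\infty$ is regular. The derivative at $u_\infty$ of $v\mapsto\M v+v$ is an isomorphism onto $L^p$ from the subspace of $W^{2,p}$ defined by the boundary conditions. Since $\M u_n+u_n\to\M u_\infty+u_\infty$ in $L^p$, the inverse function theorem gives $v_n\to u_\infty$ in this subspace with $\M v_n+v_n=\M u_n+u_n$. By Lemma \ref{L2.1}, $v_n=u_n$, which contradicts $\|\nabla u_n\|_\infty\to\infty$. Thus $u_\infty$ is singular. In particular $u_\infty\ne0$, and $\la_\infty<\la_+$ by Lemma \ref{L4.2}.

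(iii) In $\{a<0\}$, the functions $\la_nau_n$ satisfy \eqref{3.1} locally, with a linear modulus independent of $n$. So $\nabla u_n$ is locally uniformly bounded there. Let $d=\dist(\cdot,\p\Om)$. In a thin boundary strip we have $\Delta d\le0$, and hence $\M(Cd)\ge0\ge\M u_n$. By comparison, $u_n\le Cd$ in the strip, with $C$ independent of $n$. Theorem \ref{T3.1}, rescaled to the balls $B_{d(x)/2}(x)$, now bounds $\nabla u_n$ near $\p\Om$. If $u_\infty$ were also Lipschitz near every point of $\{a\ge0\}$, it would be regular by (R1).

The last assertion follows from Theorems \ref{T4.1} and \ref{T5.2}.
\end{proof}

The proof of Theorem \ref{T5.2} only uses $\M u\le\la au$, so it holds for every $g\le0$. For $\G_1=\emptyset$, this improves the last theorem of \cite{LGS}, which excludes positive solutions only at $\la=0$. If such a $g$ is also bounded, the analogue of \eqref{4.2} with $\zeta$ supported in $\{a>0\}$ bounds $\la$ from above. Hence the Dirichlet component again blows up in the gradient at a finite positive $\la$.

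\section{The radial Neumann problem}\label{S6}

\noindent In this section $\Om=B_R$, $\G_0=\emptyset$, $a=a(s)$ with $s=|x|$, $\int_\Om a<0$, and $a$ vanishes only at one radius $s_0\in(0,R)$. Condition (S) is not assumed. Let $\fC_{\rm rad}\subset\fC$ be the component given by Theorem \ref{T2.2} in the space of radial functions. In one dimension the two cases below are mirror images of each other.

\begin{theorem}\label{T6.1}
{\rm (i)} Suppose that $a>0$ in $[0,s_0)$, and that $sa(s)$ is non-decreasing on $[0,s_1]$ and non-increasing on $[s_1,s_0]$ for some $s_1$. This holds, for instance, if $a$ is concave on $[0,s_0]$. Then there is no regular radial positive solution for small $\la>0$, and the gradient blows up along $\fC_{\rm rad}$ at some $\la_\infty\in(0,\la_+]$.

{\rm (ii)} Suppose that $a<0$ in $[0,s_0)$ and that $a$ has an admissible modulus. Then, for every $\la_0>0$, the regular radial positive solutions with $\la\ge\la_0$ are bounded in $C^1(\bar\Om)$. The component $\fC_{\rm rad}$ contains a solution for every $\la\in(0,\la_+)$.
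\end{theorem}

\begin{proof}
For a regular radial positive solution with flux $z$, set $w=\la u$ and $\tau=\sqrt{1-z^2}$. By (R3), $z(0)=z(R)=0$ and
\begin{equation}\label{6.1}
z'=aw-(N-1)z/s,\qquad w'=-\la z/\tau,\qquad\la\tau'=w'z' .
\end{equation}
The function $s^{N-1}z$ is monotone on each side of $s_0$, so $z$ has constant sign. Also, $\int_\Om aw=0$.

(i) Here $w$ is decreasing. Suppose that there are solutions with $\la\to0$ along a sequence, and let $M=w(0)$. No subsequence of $w/M$ tends to $1$ uniformly, because $\int_\Om a<0$. Since $z\le CM$, it follows from \eqref{6.1} that $M$ is bounded away from zero.

The quotient $(N-1)\int_0^sr^{N-1}a\,dr/(s^Na(s))$ is less than $1$ on $(0,s_1]$ and tends to $(N-1)/N$ at $0$. So it is at most some $\theta<1$, and $(N-1)z/s\le\theta Ma$ on $(0,s_1]$. As long as $s\le s_1$ and $w\ge\frac{1+\theta}2M$, we therefore have $z'\ge cM$, with $c>0$ independent of $\la$, and
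\[
\la\ge\la(1-\tau(s))=\int_0^s|w'|z'\ge cM(M-w(s)).
\]
For small $\la$ these inequalities thus persist up to $s_1$. Hence $M-w(s_1)\to0$, and $cMs_1\le z(s_1)<1$. Along a subsequence, $M\to M_\infty$ and $w(R)\to m_\infty$, with $m_\infty<M_\infty$.

By Helly's theorem, we may assume that the inverse functions $w^{-1}$ converge on $(m_\infty,M_\infty)$ to a non-increasing function $s(t)\ge s_1$. Since $\int_0^R\tau|w'|\,ds\le\la R$, the functions $z\circ w^{-1}$ tend to $1$ in measure. By the last identity of \eqref{6.1}, the integral of $z'\circ w^{-1}$ over any interval is at most $\la$ in absolute value. Passing to the limit, we obtain
\[
s(t)\,a(s(t))=(N-1)/t\quad\text{for almost every }t\in(m_\infty,M_\infty).
\]
For these $t$ we have $s(t)\in[s_1,s_0)$, so the left-hand side is non-decreasing in $t$. This is a contradiction. The blow-up now follows as in Theorem \ref{T5.4}(i).

(ii) Here $w$ is increasing, and $w(s_0)\int_{s_0}^Rs^{N-1}a\,ds\le s_0^{N-1}$. So $w\le C$ on $[0,s_0]$ and, for $s<s_0$,
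\[
s_0^{N-1}|z(s_0)|\le s^{N-1}+C(s_0-s)\max_{[s,s_0]}|a| .
\]
As $a(s_0)=0$ and $N\ge2$, fixing $s$ close to $s_0$ gives $|z(s_0)|\le1-c$, with $c>0$ independent of the solution. The function $s^{N-1}|z|$ attains its maximum at $s_0$. Hence $|z|\le1-c/2$ on some fixed interval $[s_2,R]$ with $s_2<s_0$. On $[0,s_2]$ the gradient is bounded by Theorem \ref{T3.1}, because $a<0$ and $u\le C/\la_0$ in $B_{s_0}$. This proves the $C^1$ bound. By (R1), Lemma \ref{L4.2} and Theorem \ref{T2.2}, $\la$ cannot be bounded away from zero on $\fC_{\rm rad}$, and the last assertion follows by connectedness.
\end{proof}

Thus, under Neumann conditions, singular solutions always coexist with the regular ones, but the fate of the regular component depends on the geometry of $\{a>0\}$. We have not obtained a necessary and sufficient condition for its blow-up for non-radial weights that violate (S). The global results for Robin conditions and for general $g$ also remain open.

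\end{document}
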